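# A short proof of Grey's criterion for multitype continuous-state branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Marolleau extended Grey's criterion for extinction in finite time to multitype continuous-state branching processes, and computed the extinction probability. Their proof uses the multiparameter Lamperti representation, the fluctuation theory of additive Lévy fields, and a comparison with an auxiliary differential system. We give a short proof that uses none of these. Beyond the definition of the process, it needs only calculus, Jensen's inequality and the convergence of a bounded submartingale. It also removes several hypotheses and decides when extinction in finite time is possible in the compound Poisson case, which they excluded.

## 1. Introduction

### Setting

Vectors are ordered coordinatewise, $\|\lambda\|=\max_i|\lambda_i|$, and $e_1,\dots,e_d$ are the unit vectors. A *branching mechanism* is a map $\varphi:\mathbb R_+^d\to\mathbb R^d$ with coordinates

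$$
\varphi_i(\lambda)=-\alpha_i-\sum_j b_{ij}\lambda_j+\sigma_i\lambda_i^2+\int_{\mathbb R_+^d}\Big(e^{-\langle\lambda,x\rangle}-1+\lambda_ix_i\mathbf 1_{\{|x|<1\}}\Big)\pi_i(dx). \tag{1}
$$

Here $\alpha_i,\sigma_i\ge0$, $b_{ii}\in\mathbb R$, $b_{ij}\ge0$ for $j\ne i$, and the measure $\pi_i$ integrates $1\wedge(x_i^2+\sum_{j\ne i}x_j)$. Thus $\varphi_i$ is the Laplace exponent of a possibly killed Lévy process $(X^{1,i},\dots,X^{d,i})$ with no negative jumps. For $j\ne i$, the coordinate $X^{j,i}$ is a subordinator with drift $b_{ij}$ and total jump rate $\pi_i(x_j>0)$.

The *branching process* with mechanism $\varphi$ (see [5, 11]) is the right-continuous Markov process $Z$ on the one-point compactification $\mathbb R_+^d\cup\{\delta\}$, absorbed at $0$ and at $\delta$, such that

$$
\mathbb E_r\,e^{-\langle\lambda,Z_t\rangle}=e^{-\langle r,u_t(\lambda)\rangle},\qquad r,\lambda\in\mathbb R_+^d. \tag{2}
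$$

By convention $e^{-\langle\lambda,\delta\rangle}=0$. The maps $u_t=(u_t^1,\dots,u_t^d):\mathbb R_+^d\to\mathbb R_+^d$ satisfy

$$
\partial_tu_t(\lambda)=-\varphi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda,\qquad u_{t+s}=u_t\circ u_s. \tag{3}
$$

As in [4], we assume throughout that

$$
D=\{\lambda\in\mathbb R_+^d:\ \varphi_i(\lambda)>0\text{ for all }i\}\ \text{ is not empty.} \tag{H}
$$

Put $\psi_i(s)=\varphi_i(se_i)$. Grey's condition for type $i$ is

$$
(G_i)\qquad\int^\infty\frac{ds}{\psi_i(s)}<\infty .
$$

The probabilities of extinction in finite time and at infinity are

$$
q_r=\mathbb P_r(Z_t=0\text{ for some }t>0),\qquad \bar q_r=\mathbb P_r(Z_t\to0\text{ and }Z_t\ne0\text{ for all }t>0).
$$

Since $0$ is absorbing, $q_r=\lim_{t\to\infty}\mathbb P_r(Z_t=0)$ and $q_r+\bar q_r=\mathbb P_r(Z_t\to0)$.

### Previous results

Grey [6] proved that, for $d=1$, extinction in finite time is possible if and only if $(G_1)$ holds. For several types with finite means, Kyprianou and Palau [8] related extinction to the leading eigenvalue of the mean semigroup. Also with finite means, Li [9, Corollary 3.6] gave a sufficient condition for extinction in finite time with positive probability, by comparison with a one-type mechanism.

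The general criterion is due to Chaumont and Marolleau, and theirs is the only proof of it that we know. Let $\phi$ be the inverse of $\varphi:D\to(0,\infty)^d$, extended to $0$ by continuity. They obtain $\phi$ as a Laplace exponent of first passage times; we construct it directly in Step 1 below. Call $Z$ *conservative* if it never reaches $\delta$. Call it *irreducible* if the pairs $(i,j)$, $i\ne j$, with $X^{j,i}\not\equiv0$ form a strongly connected directed graph on the types.

**Theorem A** (Chaumont and Marolleau [4, Theorem 3.3]). *Assume (H). Suppose that $Z$ is conservative and irreducible, and that no nonzero $X^{j,i}$ with $j\neq i$ is a compound Poisson process.*

1. *If $(G_i)$ holds for all $i$, then $\bar q_r=0$ and $q_r=\mathbb P_r(Z_t\to0)=e^{-\langle r,\phi(0)\rangle}$ for all $r$.*
2. *If $(G_i)$ fails for some $i$, then $q_r=0$ and $\bar q_r=\mathbb P_r(Z_t\to0)=e^{-\langle r,\phi(0)\rangle}$ for all $r\ne0$.*

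### What is new

Our main contribution is a simpler proof of Theorem A, which quotes no result from [3] or [4]. The proof gives a stronger statement.

For $i\ne j$, write $i\to j$ if $b_{ij}>0$ or $\pi_i(x_j>0)=\infty$. Apart from killing, this says that $X^{j,i}$ is neither zero nor compound Poisson. Call a type $i$ *persistent* if there is a path $i\to\cdots\to j$, possibly of length zero, such that $(G_j)$ fails.

**Theorem B.** *Assume only (H). Then $\varphi$ has a largest zero $\theta\in\mathbb R_+^d$, and $\theta=\phi(0)$. For every $r\in\mathbb R_+^d$:*

* **(a)** *$\mathbb P_r(Z_t\to0)=e^{-\langle r,\theta\rangle}$.*
* **(b)** *If $(G_i)$ holds for all $i$, then $q_r=e^{-\langle r,\theta\rangle}$.*
* **(c)** *If $r_i>0$ for some persistent type $i$, then $q_r=0$.*

Theorem A follows at once. Part 1 is (a) together with (b). In part 2, the hypotheses make the graph of arrows strongly connected, so every type is persistent and (a) and (c) apply.

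Section 3 shows that the converse of (c) also holds.

## 2. Proof of Theorem B

### Elementary properties

By (2), each $u_t$ is order-preserving. Each $\varphi_i$ is continuous and convex, with $\varphi_i(0)\le0$. This convexity, and Jensen's inequality in (2), give

$$
\varphi(c\lambda)\le c\,\varphi(\lambda),\qquad u_t(c\lambda)\ge c\,u_t(\lambda)\qquad(0\le c\le1). \tag{4}
$$

From (1),

$$
\psi_i(\lambda_i)-\varphi_i(\lambda)=\sum_{j\ne i}b_{ij}\lambda_j+\int e^{-\lambda_ix_i}\Big(1-e^{-\sum_{j\ne i}\lambda_jx_j}\Big)\pi_i(dx). \tag{5}
$$

We read three facts from this formula.

* **(P1)** For $j\ne i$, $\varphi_i$ is nonincreasing in $\lambda_j$.

* **(P2)** For some constant $C\ge1$,
$$
0\le\psi_i(\lambda_i)-\varphi_i(\lambda)\le\sum_{j\ne i}\Big(b_{ij}\lambda_j+\int(1\wedge\lambda_jx_j)\,\pi_i(dx)\Big)\le C(1+\|\lambda\|).
$$

* **(P3)** If $i\to j$, then $\varphi_i(\lambda)\to-\infty$ when $\lambda_j\to\infty$ and $\lambda_i$ stays bounded. Indeed, for $\lambda_i\le L$ the right side of (5) is at least $b_{ij}\lambda_j+e^{-L}\int_{\{x_i\le1\}}(1-e^{-\lambda_jx_j})\pi_i(dx)$. This tends to infinity because $i\to j$ and $\pi_i(x_i>1)<\infty$.

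Fix $v\in D$. All its coordinates are positive, since $\psi_i(v_i)\ge\varphi_i(v)>0\ge\psi_i(0)$. Hence (2) gives

$$
\mathbb P_r(Z_t=0)=\lim_{n\to\infty}e^{-\langle r,u_t(nv)\rangle}. \tag{6}
$$

By (4), $\varphi(nv)\ge n\varphi(v)$, so $nv\in D$ for all $n\ge1$. Also by (4), $\psi_i(s)/s$ is nondecreasing, so $\psi_i(s)\to\infty$ as $s\to\infty$.

### Step 1. For $\lambda\in D$, $u_t(\lambda)$ decreases to the largest zero of $\varphi$

Let $\lambda\in D$. By (3), $u_h(\lambda)\le\lambda$ for all small $h$. Applying $u_t$ gives $u_{t+h}(\lambda)\le u_t(\lambda)$. So the trajectory is nonincreasing, that is,

$$
\varphi(u_t(\lambda))\ge0\qquad(\lambda\in D,\ t\ge0). \tag{7}
$$

It therefore has a limit $\theta\in\mathbb R_+^d$. Its derivative tends to $-\varphi(\theta)$, so $\varphi(\theta)=0$.

Next we claim that

$$
\lambda\in D\ \text{ and }\ \varphi(\mu)\le\varphi(\lambda)\quad\Longrightarrow\quad\mu\le\lambda. \tag{8}
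$$

Take the largest $c\in[0,1]$ with $c\mu\le\lambda$. If $c<1$, then $c\mu_i=\lambda_i$ for some $i$, and (P1) and (4) give the contradiction

$$
\varphi_i(\lambda)\le\varphi_i(c\mu)\le c\,\varphi_i(\mu)\le c\,\varphi_i(\lambda)<\varphi_i(\lambda).
$$

Now let $\mu$ be any zero of $\varphi$, and fix $t$. Since $u_h(\mu)=\mu+o(h)$ and $u_h(\mu)\ge0$, we have $u_{t/n}(\mu)\ge c_n\mu$ with $c_n\in[0,1]$ and $c_n=1-o(1/n)$. Iterating with (4) gives $u_t(\mu)\ge c_n^{\,n}\mu$, and hence $u_t(\mu)\ge\mu$. By (8), $\mu\le\lambda$, so

$$
\mu\le u_t(\mu)\le u_t(\lambda)\xrightarrow[t\to\infty]{}\theta .
$$

Thus $\theta$ is the largest zero of $\varphi$. In particular, it does not depend on $\lambda\in D$.

*Identification with $\phi(0)$.* For $a\in(0,\infty)^d$, the map $\varphi-a$ is again a branching mechanism, and all its coordinates are positive at $nv$ for large $n$. By the above it has a zero $\phi(a)$, which lies in $D$. By (8), this zero is unique, is nondecreasing in $a$, and is at least $\theta$. So $\phi(0)=\lim_{a\to0}\phi(a)$ exists and is at least $\theta$. It is a zero of $\varphi$ by continuity, so it equals $\theta$.

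### Step 2. Proof of (a)

Let $M_t=e^{-\langle v,Z_t\rangle}$. Since $u_s(v)\le v$, the Markov property gives

$$
\mathbb E_r[M_{t+s}\mid\mathcal F_t]=e^{-\langle u_s(v),Z_t\rangle}\ge M_t .
$$

So $M$ is a bounded right-continuous submartingale, and it converges almost surely to some $W\in[0,1]$. Step 1, applied to $v$ and to $2v$, gives

$$
\mathbb E_rW=\lim_{t\to\infty}e^{-\langle r,u_t(v)\rangle}=e^{-\langle r,\theta\rangle}=\lim_{t\to\infty}e^{-\langle r,u_t(2v)\rangle}=\mathbb E_rW^2 .
$$

Hence $W\in\{0,1\}$ almost surely, and $\mathbb P_r(Z_t\to0)=\mathbb P_r(W=1)=e^{-\langle r,\theta\rangle}$.

### Step 3. Proof of (b)

Put $g_i=\max(1,\psi_i)$ and $I_i=\int_0^\infty dy/g_i(y)$. Then $(G_i)$ says that $I_i<\infty$. For $\lambda\in D$, the substitution $y=u_s^i(\lambda)$ gives

$$
\int_0^t\frac{\varphi_i(u_s(\lambda))}{g_i(u^i_s(\lambda))}\,ds=\int_{u^i_t(\lambda)}^{\lambda_i}\frac{dy}{g_i(y)}. \tag{9}
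$$

By (7) and (P2), **the integrand on the left lies in $[0,1]$**. Both (b) and (c) come from this identity.

Suppose every $I_i$ is finite. Then each nondecreasing function $\psi_i(s)/s$ is unbounded. So there is $K$ such that $\psi_i(s)\ge2C(1+s)$ for all $s>K$ and all $i$. By (P2),

$$
\mu_i=\|\mu\|>K\quad\Longrightarrow\quad\varphi_i(\mu)\ge\tfrac12\psi_i(\mu_i)=\tfrac12g_i(\mu_i).
$$

Thus, whenever $\|u_s(\lambda)\|>K$, at least one of the $d$ integrands on the left of (9) is at least $\frac12$.

Fix $T>2\sum_iI_i$. If $\|u_T(\lambda)\|>K$, then $\|u_s(\lambda)\|>K$ for all $s\le T$. Summing (9) over $i$ would then give $T/2\le\sum_iI_i$, which is false. Therefore

$$
\|u_T(\lambda)\|\le K\qquad\text{for all }\lambda\in D. \tag{10}
$$

Choose $m\ge1$ with $mv_i\ge K$ for all $i$. Then $u_{t+T}(nv)=u_t(u_T(nv))\le u_t(mv)$ for all $n\ge1$. By (6) and Step 1,

$$
q_r\ge\mathbb P_r(Z_{t+T}=0)\ge e^{-\langle r,u_t(mv)\rangle}\xrightarrow[t\to\infty]{}e^{-\langle r,\theta\rangle}.
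$$

The reverse inequality follows from (a).

### Step 4. Proof of (c)

Fix $t>0$, and let $U\in[0,\infty]^d$ be the increasing limit of $u_t(nv)$ as $n\to\infty$. By (9),

$$
\int_{u^j_t(nv)}^{nv_j}\frac{dy}{g_j(y)}\le t\qquad\text{for all }n\ge1\text{ and all }j.
$$

Hence $U_j=\infty$ whenever $(G_j)$ fails.

If $i\to j$ and $U_j=\infty$, then $U_i=\infty$ as well. Otherwise (P3) would give $\varphi_i(u_t(nv))\to-\infty$, contradicting (7).

So $U_i=\infty$ for every persistent type $i$. If $r_i>0$ for such a type, then (6) gives $\mathbb P_r(Z_t=0)=0$. Since $t$ was arbitrary, $q_r=0$.

This proves Theorem B, and with it Theorem A. ∎

## 3. The compound Poisson case

Compound Poisson off-diagonal terms are discussed only informally in [4, end of Section 3]. The argument above gives the exact criterion. This section is not needed for Theorem A.

**Proposition C.** *Assume (H). Then $q_r>0$ if and only if $r_i=0$ for every persistent type $i$.*

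*Proof.* One direction is Theorem B(c). For the other, let $A$ be the set of non-persistent types, and let $r\ne0$ be supported on $A$. Every $i\in A$ satisfies $(G_i)$.

If $i\in A$ and $j\notin A$, there is no arrow $i\to j$. So the $j$-th term of the sum in (P2) is at most $\pi_i(x_j>0)<\infty$. After enlarging $C$, (P2) therefore holds for $i\in A$ with $\|\lambda\|$ replaced by $\max_{j\in A}\lambda_j$.

The proof of (10), with all sums and maxima taken over $A$, now gives $T$ and $K$ such that $u^i_T(nv)\le K$ for all $i\in A$ and $n\ge1$. By (6), $q_r\ge e^{-K\sum_ir_i}>0$. ∎

For example, take $\varphi_1(\lambda)=\lambda_1^2-(1-e^{-\lambda_2})$ and $\varphi_2(\lambda)=\lambda_2-\lambda_1$. The process is irreducible, $(2,3)\in D$, and only type 2 is persistent. So $q_{(1,0)}>0$ although $(G_2)$ fails. The exclusion of compound Poisson processes is thus unnecessary in part 1 of Theorem A, but it cannot be dropped from part 2.

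## 4. Comparison and credits

The table shows what replaces each part of the original proof. Numbering refers to the arXiv version of [4].

| Task | In [4] | Here |
|---|---|---|
| Behaviour of $u_t$ and its limit | Differentiation in $\lambda$, positivity of the mean semigroup, and the description of the zeros of $\varphi$ from [3] (Lemma 4.1, Theorem 3.2) | Order and scaling (Step 1) |
| Value of $\mathbb P_r(Z_t\to0)$ | The Lamperti representation [1], first passage theory [3], and a pathwise identification of the passage time with $\int_0^\infty Z_s\,ds$ (Appendix) | $\mathbb E W=\mathbb E W^2$ (Step 2) |
| Sufficiency of the conditions $(G_i)$ | Construction and solution of an auxiliary symmetric system, then a comparison theorem (Lemmas 5.1–5.3, Corollary 5.1) | Summing (9) over $i$ (Step 3) |

Our proof never uses conservativeness, a property for which no general necessary and sufficient condition on $\varphi$ is known when $d>1$ (see [2]).

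Several ideas are borrowed. Step 4 is essentially the necessity argument of Chaumont and Marolleau, including the propagation between types in their Lemma 4.2, run along the ray through a point of $D$. The observation that the off-diagonal terms grow at most linearly is also theirs. The substitution in (9) goes back to the one-type theory [6], where exponential martingales are classical too. In Step 1, the monotonicity argument is standard for monotone dynamical systems [10], and the scaling argument for (8) is the usual one for concave operators [7].
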